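# Eigenvalue statistics of weakly non-Hermitian random matrices in the full three-parameter crossover

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the three-parameter family of weakly non-Hermitian random matrices introduced by Fyodorov, Khoruzhenko and Sommers, which interpolates between real almost-symmetric, complex symmetric and almost-Hermitian matrices. In the first part we prove that the bulk eigenvalues converge to a point process that depends only on the three parameters. The entries need no density, and the real symmetric part may be sparse. In the second part we express all correlation functions of this process as finite-dimensional integrals, throughout the crossover. The mean density reduces to a double integral of elementary functions. It contains the known almost-Hermitian and almost-symmetric densities as limits, and it shows how the peak of real eigenvalues broadens when the entries become complex.

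## I. Introduction

When the Hermiticity of a large random matrix is broken, its eigenvalues leave the real axis gradually. Fyodorov, Khoruzhenko and Sommers (FKS) identified the regime of weak non-Hermiticity, in which the imaginary parts are comparable with the level spacing [2]. This regime occurs in chaotic scattering and in directed localization [3].

In [1] the same authors considered the $N\times N$ matrices

$$\hat J=\hat S_1+iu\hat A_1+iv(\hat S_2+iw\hat A_2),\qquad u=\frac{\phi}{2\sqrt N},\quad v=\frac{\alpha}{2\sqrt N}.\tag{1}$$

The real symmetric $\hat S_{1,2}$ and real antisymmetric $\hat A_{1,2}$ are independent, with off-diagonal variance $1/N$. A heuristic supersymmetry argument expressed the mean eigenvalue density as a universal integral over supermatrices. This integral could be evaluated in two limits only, and higher correlations were found only in the almost-Hermitian limit $\phi\to\infty$.

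Later work on (1) has stayed on the boundary of the parameter space. Forrester and Nagao obtained all correlations for real Gaussian matrices [5]. Sommers, Fyodorov and Titov used supersymmetry to write the density for complex symmetric matrices as a triple integral [4]. The Hermitian crossover is that of Pandey and Mehta [6], whose universality was recently proved in [14]. In the almost-Hermitian class, universality is known for several invariant models [7,8], and Osman proved it for Wigner matrices with smooth entry densities [9]. At strong non-Hermiticity there are recent exact results for complex symmetric matrices [11,13] and for one-parameter interpolations [10,12]. To our knowledge, not even the mean density of (1) was known for general parameters.

Here we solve the general case. Fix $|X|<2$, put $\nu=\nu(X)=\sqrt{4-X^2}/2\pi$, and write

$$N\pi\nu\,(\hat J-X)=h+W,\qquad h=N\pi\nu(\hat S_1-X),\qquad W=i\sqrt A\,S+i\sqrt B\,K+\sqrt C\,K',\tag{2}$$

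$$4A=(\pi\nu\alpha)^2,\qquad 4B=(\pi\nu\phi)^2,\qquad 4C=(\pi\nu\alpha w)^2 .\tag{3}$$

The quantities (3) are the $a^2,b^2,c^2$ of [1]. We treat $\alpha$, $\phi$ and $\alpha w$ as independent nonnegative constants.

The matrix $S$ is symmetric and $K,K'$ are antisymmetric. We assume that their entries are independent up to symmetry and centred, with off-diagonal variance one and uniformly bounded fourth moments. The matrix $\hat S_1$ may be any of the following:

- a GOE matrix;
- a Wigner matrix whose i.i.d. entries are $N^{-1/2}$ times a fixed centred variable with unit variance and all moments finite;
- a sparse matrix whose i.i.d. entries vanish with probability $1-p/N$, where $N^\delta\le p\le N$ for some $\delta>0$, and otherwise equal $p^{-1/2}$ times a fixed bounded symmetric variable of unit variance.

**Theorem.**

(a) *The eigenvalues of $h+W$ converge in law to a point process $\Xi$ in $\mathbb C$ that depends only on $A,B,C$.*

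(b) *If $A+B>0$, then for every $k$ the $k$-point correlation function of $\Xi$ is given by the finite-dimensional integral (21).*

(c) *If also $A+C>0$, the density of $\Xi$ at $x+iy$ is $\rho(y)/\pi$, where $\rho$ is the probability density*

$$\rho(y)=\int_0^1\frac{dm}{m}\,\frac{e^{-y^2/2V-2(A+B)(m^{-2}-1)}}{\sqrt{2\pi V}}\int_{-1}^1\!d\lambda\int_0^{1-\lambda^2}\!\!dr\;e^{2y\lambda-2(A+C)\lambda^2-2(B+C)r}\,\Pi .\tag{4}$$

*Here $V=2A+(C-A)m^2$, $\Lambda=(A+B)m^{-2}-A$, and*

$$\Pi=\Big[y\Big(1-\frac AV\Big)+2\Lambda\lambda\Big]^2+\Lambda+A\Big(1-\frac AV\Big)+4(\Lambda+A)\Big[(\Lambda+C)(1-\lambda^2-r)+(\Lambda+A)(1-m^2)r\Big].\tag{5}$$

*For the eigenvalues $Z_j$ of $\hat J$, the mean empirical measure of $(\operatorname{Re}Z_j,\,N\operatorname{Im}Z_j)$ converges weakly to $\pi\nu(X)^2\rho(\pi\nu(X)\eta)\,dX\,d\eta$.*

The $r$-integral in (4) is elementary. The excluded case $A=B=0$ is that of real matrices, solved in [5].

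The main new results are (b) and (c). They are derived for Gaussian matrices in Section III. The derivation combines the partial Schur, or Kac–Rice, method [10,17] with fermionic bosonization [19]. Part (a), proved in Section II, transfers them to other ensembles and energies. Its proof rests on convergence of characteristic polynomials, an idea used in other settings in [15,16].

## II. Regime of weak non-Hermiticity: the universal limit

Let $d_j$ and $\psi_j$ be the eigenvalues and real orthonormal eigenvectors of $h$. Put $s_N(\zeta)=\sum_j(d_j-\zeta)^{-1}$ and $\mu=-X/(2\pi\nu)$. The notation $N,L\to\infty$ means that $N\to\infty$ first. We use only three properties of $h$, which are verified in the Appendix.

- **(P1)** The $d_j$ converge in law to the GOE bulk process of density $1/\pi$.
- **(P2)** $s_N(iL)\to\mu+i$ in probability as $N,L\to\infty$.
- **(P3)** For each $L$, $\max_{|d_j|\le L}\|\psi_j\|_\infty\to0$ in probability.

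The Appendix also shows that (P1) and (P2) imply, in probability as $N,L\to\infty$,

$$\sum_{|d_j|>L}d_j^{-1}\to\mu,\qquad \sum_{|d_j|>L}d_j^{-2}\to0 .\tag{6}$$

Restrict $L$ to a sequence growing so fast that the error probabilities in (P2) and (6) are summable. From any subsequence in $N$, extract a further one along which the local process and the quantities in (P2), (P3) and (6) converge jointly in law on the Riemann sphere. By Skorokhod's representation and the Borel–Cantelli lemma, we may assume that all the stated limits hold almost surely.

We now condition on $h$. Thus $h$ is deterministic, and its eigenvalues converge locally to a configuration $d$ that avoids the points $\pm L$.

### A. Comparison with Ginibre matrices

Let $P$ be a polynomial of degree at most one in each matrix entry, and put $\tilde P(Y)=\mathbb E\,P(Y+W)$. Let $Y$ have i.i.d. complex Gaussian entries with variance $\sigma_0^2$. If $\sigma_0$ is large enough in terms of the fourth moments of $W$, then

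$$\mathbb E|P(W)|^2\le\mathbb E|\tilde P(Y)|^2 .\tag{7}$$

To see this, put $\kappa=-\mathbb E\,W_{xy}W_{yx}=A-B+C$. As a function of one off-diagonal pair,

$$P=p_0+p_1W_{xy}+p_2W_{yx}+p_3(W_{xy}W_{yx}+\kappa).$$

The last three terms are centred. Hence the mean of $|P|^2$ over this pair is at most

$$|p_0|^2+\sigma_0^2(|p_1|^2+|p_2|^2)+\sigma_0^4|p_3|^2=\mathbb E\,|p_0+p_1Y_{xy}+p_2Y_{yx}+p_3Y_{xy}Y_{yx}|^2 .$$

Diagonal entries are treated in the same way. Replacing the independent pairs one at a time gives (7).

We need two exact averages. For any matrix $G$, the function $\det(1+YG)$ is annihilated by $\partial_{xy}\partial_{yx}+\partial_{xx}\partial_{yy}$ when $x\ne y$. Therefore

$$\mathbb E_W\det\big(1+(Y+W)G\big)=\mathbb E_g\det\big(1+(Y+g)G\big),\tag{8}$$

where the scalar $g$ is $\sqrt\kappa$ times a standard normal variable. It is imaginary if $\kappa<0$.

Next, distinct principal minors of $Y$ are orthogonal, and a minor of size $l$ has second moment $\sigma_0^{2l}\,l!$. So if $t$ is exponential with mean $\sigma_0^2$,

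$$\mathbb E\det(\operatorname{diag}a+Y)\,\overline{\det(\operatorname{diag}a'+Y)}=\mathbb E\prod_j(a_j\bar a'_j+t).\tag{9}$$

If the second determinant is restricted to a subset of indices, the factors outside that subset are simply $a_j$.

### B. Truncation to a finite window

Let $D_L=\operatorname{diag}(d_j)$ and $W_L=(\psi_i^TW\psi_j)$, with indices restricted to $|d_j|\le L$. Fix a large $L_0$ in our sequence. For $L>L_0$ and $|\zeta|\le L_0/2$, define the analytic functions

$$f_N(\zeta)=\frac{\det(h+W-\zeta)}{\prod_{|d_j|>L_0}(d_j-\zeta)},\qquad f_{N,L}(\zeta)=e^{\kappa\mu^2/2}\,\frac{\det(D_L+W_L+\kappa\mu-\zeta)}{\prod_{L_0<|d_j|\le L}(d_j-\zeta)}.\tag{10}$$

We claim that

$$\sup_{|\zeta|\le L_0/2}\mathbb E|f_N(\zeta)-f_{N,L}(\zeta)|^2\to0\qquad(N,L\to\infty).\tag{11}$$

The difference has degree at most one in each entry of $W$, so (7) applies. We use (8) and the Gaussian shift $e^{\kappa\mu^2/2}\mathbb E\,F(g+\kappa\mu)=\mathbb E\,e^{\mu g}F(g)$. We then pass to the eigenbasis of $h$, which preserves the law of $Y$, and apply (9).

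Put $e_j=(d_j-\zeta)^{-1}$ and let $g'$ be an independent copy of $g$. The expectation in (11) is at most

$$\mathbb E\Big[P_L\Big(F_2-F(g)e^{\mu\bar g'}-\overline{F(g')}\,e^{\mu g}+e^{\mu(g+\bar g')}\Big)\Big],$$

where

$$F(g)=\prod_{|d_j|>L}(1+ge_j),\qquad F_2=\prod_{|d_j|>L}\big[(1+ge_j)\overline{(1+g'e_j)}+t|e_j|^2\big],$$

$$P_L=\prod_{|d_j|\le L}\big[(d_j-\zeta+g)\overline{(d_j-\zeta+g')}+t\big]\prod_{L_0<|d_j|\le L}|e_j|^2 .$$

For fixed $g,g',t$, Eq. (6) gives $F(g)\to e^{\mu g}$ and $F_2\to e^{\mu(g+\bar g')}$, uniformly in $\zeta$.

For domination, use the Cauchy–Schwarz inequality and

$$|1+ge|^2+t|e|^2\le\exp\{2\operatorname{Re}(ge)+(|g|^2+t)|e|^2\}.$$

By (6), the sums of $e_j$ over $L_0<|d_j|\le L$ and over $|d_j|>L$ stay bounded. The factors with $|d_j|\le L_0$ are bounded in number. So $P_L$ and the whole integrand are bounded by a fixed polynomial in $|g|,|g'|,t$ times

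$$\exp\{c(|g|+|g'|)+\varepsilon(|g|^2+|g'|^2+t)\},\qquad \varepsilon=4\sum_{|d_j|>L_0}d_j^{-2}.$$

This is integrable for large $L_0$, and (11) follows.

By (P3) and Lyapunov's central limit theorem, $W_L$ converges in law to a matrix $W_L^{\rm G}$ of the form (2) with Gaussian entries and with diagonal variance two in $S$. Hence $f_{N,L}$ converges in law to a function $f_L$. We realize the $W_L^{\rm G}$ as nested corners of one infinite array.

By (11) and Fatou's lemma, $f_L$ is Cauchy in $L^2$, uniformly in $\zeta$. Call its limit $f$. For analytic functions, mean square bounds control suprema on smaller discs. Therefore $f_N\to f$ in law, locally uniformly.

Almost surely $f$ is not identically zero. Indeed, the same estimate with an empty window, at $\zeta=iL$ and with $\mu+i$ in place of $\mu$, gives

$$\mathbb E\big|\det\big(1+W(h-iL)^{-1}\big)-e^{\kappa(\mu+i)^2/2}\big|^2\to0\qquad(N,L\to\infty).$$

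Enlarging $L_0$ only multiplies $f$ by a nonzero rational function and extends its domain. Thus $\mathbb P(f\equiv0)\le\mathbb P(f(iL)=0)\to0$.

By Hurwitz's theorem, the spectrum of $h+W$ converges in law to $\Xi(d)+\kappa\mu$. Here $\Xi(d)$ is the limit in law of the spectrum of $D_L+W_L^{\rm G}$, with $D_L$ now built from $d$.

Averaging over $d$ defines $\Xi$. Any two admissible ensembles can be treated with a common sequence $L$, so $\Xi$ depends only on $A,B,C$. Finally, for real $x$ the matrix $h-x$ also satisfies (P1)–(P3). Hence $\Xi$ is invariant under real translations, and the shift $\kappa\mu$ can be dropped. This proves (a).

*Remark.* In [1] all four matrices are sparse with a fixed mean number $p$ of nonzero entries per row. Universality cannot hold in that generality. An edge of $\hat S_1$ that is isolated in the union of the four graphs produces two real eigenvalues. Such edges account for a fraction $pe^{-8p}$ of the spectrum, whatever the values of $\alpha,\phi,w$. Neither (4) nor its almost-Hermitian limit has an atom at $y=0$.

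## III. Gaussian matrices: correlations across the three symmetry classes

By (a) we may take $X=0$ and Gaussian entries. Then $M=h+W$ is invariant in law under $O(N)$. The off-diagonal variances of $h$ and $S$ are $N$ and $1$, and the diagonal variances are twice as large.

Fix a symmetric $f\in C_c(\mathbb C^k)$ and put $n=N-2k$. Let $I_N(f)$ be the expected sum of $f$ over ordered $k$-tuples of eigenvalues with distinct indices. Assume at first that $A,B,C>0$, so that $M$ has a density.

### A. Splitting off an invariant subspace

Let $U$ be an orthonormal $k$-frame with orthogonal complement $U_\perp$. Put $T=U^*MU$ and $M'=U_\perp^*MU_\perp$, and let $\zeta=(\zeta_1,\dots,\zeta_k)$ be the eigenvalues of $T$.

The span of $U$ is invariant when $U_\perp^*MU=0$. The derivative of this equation along the Grassmannian is $\delta\mapsto M'\delta-\delta T$. The Kac–Rice formula therefore gives

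$$I_N(f)=k!\int dU\,p_U(0)\;\mathbb E\Big[f(\zeta)\prod_{j=1}^k|\det(M'-\zeta_j)|^2\;\Big|\;U_\perp^*MU=0\Big].\tag{12}$$

Here $p_U$ is the density of $U_\perp^*MU$. The Grassmannian has volume $v_N=\pi^{k(N-k)}\prod_{j=1}^k(j-1)!/(N-j)!$.

Takagi's factorization of $U^TU$, followed by a real rotation, brings the frame to the form

$$U=\begin{pmatrix}\cos\Theta\\ i\sin\Theta\\0\end{pmatrix},\qquad \Phi=\begin{pmatrix}i\sin\Theta\\ \cos\Theta\\0\end{pmatrix},\qquad\Theta=\operatorname{diag}(\theta_j),\quad 0<\theta_j<\frac\pi4 .$$

We take for $U_\perp$ the columns of $\Phi$ and the last $n$ coordinate vectors.

Put $m_j=\sin2\theta_j$. Since $U^TU$ is a corner of a matrix from the circular orthogonal ensemble, the $m_j^2$ are its transmission eigenvalues [18]. The $m_j$ therefore have density

$$z_N^{-1}\prod_jm_j^n\prod_{i<j}|m_i^2-m_j^2|,\qquad z_N\sim N^{-k(k+1)/2}\prod_{j=1}^kj!\,,$$

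where the asymptotics follows from Selberg's integral.

The condition in (12) splits into independent conditions on the leading $2k\times2k$ corner $h_0+W_0$ and on the last $n$ rows. The lower $n\times n$ corner is unaffected.

*The corner.* We solve $\Phi^*(h_0+W_0)U=0$ for $h_0$. Group the indices into pairs $(j,k+j)$.

Write the $j$th diagonal block of $h_0$ as $x_j+h'\sigma_z+h''\sigma_x$, with Pauli matrices $\sigma_z,\sigma_x$ and volume element $2\,dx_j\,dh'dh''$. It enters the equation through $h''-im_jh'$, with Jacobian $m_j$.

An off-diagonal block $(h_{ab})$ enters through

$$c_ic_jh_{21}+s_is_jh_{12}+i(c_is_jh_{22}-s_ic_jh_{11})$$

and the same expression with $i\leftrightarrow j$ and $h_{12}\leftrightarrow h_{21}$. Here $c_j=\cos\theta_j$ and $s_j=\sin\theta_j$. The Jacobian is

$$|c_i^2c_j^2-s_i^2s_j^2|\,|c_i^2s_j^2-s_i^2c_j^2|=\tfrac14|m_i^2-m_j^2|.$$

These factors cancel the Vandermonde product in the density of $m$.

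Thus, for distinct $m_j$, there is a unique real symmetric $h_0$ that solves the equation and has prescribed half-traces $x_1,\dots,x_k$. It is linear in $(x,W_0)$. We put

$$T=U^*(h_0+W_0)U,\qquad T'=\Phi^*(h_0+W_0)\Phi .$$

*The rows.* For $l>2k$ and $j\le k$ the condition is $c_jM_{lj}+is_jM_{l,k+j}=0$. The real and imaginary parts of the two entries have variances $N+C$ and $A+B$. Hence the left side has density

$$\pi^{-1}\big[(N+C-A-B)^2m_j^2+4(N+C)(A+B)\big]^{-1/2}$$

at zero.

The condition determines the two entries of $h$ as linear functions of the entries of $W$. Conditioning multiplies the law of the latter by $\exp[-(h_{lj}^2+h_{l,k+j}^2)/2N]$. This factor decreases their covariance and tends to one.

The pairs $(M'_{lj},M'_{jl})$ are therefore independent centred Gaussians, with covariances $O(m_j^{-2})$ uniformly in $N$. Solving the condition shows that they converge in law to

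$$\gamma_j=-\frac{\sqrt A\,\xi_1+\sqrt B\,\xi_1'}{s_j}+i\,\frac{\sqrt A\,\xi_2+\sqrt B\,\xi_2'}{c_j},\qquad \beta_j=\gamma_j\cos2\theta_j-2(c_ja_2-is_ja_1).\tag{13}$$

Here $a_q=i\sqrt B\,\xi_q'+\sqrt C\,\xi_q''$, and the six variables $\xi_q,\xi_q',\xi_q''$ are independent standard normals. They are the entries of $S,K,K'$ at $(l,j)$ and $(l,k+j)$.

The $n$ densities belonging to the index $j$, multiplied by $m_j^n$, equal $(\pi N)^{-n}\Omega_N(m_j)$, where

$$\Omega_N(m)=\Big[\frac{(N+C-A-B)^2+4(N+C)(A+B)m^{-2}}{N^2}\Big]^{-n/2}\longrightarrow e^{A+B-C-2(A+B)/m^2}.\tag{14}$$

Let $h_*$ be the lower corner of $h$. Let $\mathcal D_N$ be the conditional mean of $\prod_j|\det(M'-\zeta_j)|^2$ given the leading corner, divided by $\mathbb E\det h_*^{2k}$. Collecting all factors gives the exact identity

$$I_N(f)=\mathcal N_N\int_{\mathbb R^k}dx\int_{(0,1)^k}\prod_j\frac{\Omega_N(m_j)\,dm_j}{m_j}\;\mathbb E_{W_0}\Big[e^{-\operatorname{Tr}h_0^2/4N}f(\zeta)\,\mathcal D_N\Big],\tag{15}$$

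$$\mathcal N_N=\frac{k!\,v_N}{z_N}\;\frac{2^{k^2}\,\mathbb E\det h_*^{2k}}{(\pi N)^{kn}\,(4\pi N)^{k}\,(2\pi N)^{k(2k-1)/2}} .$$

The law of $|\det(h_*/\sqrt N)|$ is known in terms of independent chi variables [20]. It is that of $\sqrt2\,\chi_1\chi_3^2\chi_5^2\cdots\chi_n^2$ for odd $n$, and of $\chi_1(\chi_1^2+2\chi_n^2)^{1/2}\chi_3^2\cdots\chi_{n-1}^2$ for even $n$. The duplication formula and Stirling's formula then give

$$\mathbb E\det h_*^{2k}\sim N^{kn}(n!)^k\,N^{2k^2-k/2}\Big(\frac8\pi\Big)^{k/2}g_k,\qquad g_k=\frac{(2k-1)!!}{\prod_{l=1}^{2k}(2l-1)!!}.$$

All powers of $N$ cancel, and

$$\mathcal N_N\to g_k/\pi^k .\tag{16}$$

### B. Averaging the determinants

Define the following $4k\times4k$ matrices, written in $k\times k$ blocks:

$$\sigma=\operatorname{diag}(1,-1,1,-1),\qquad\tau=\operatorname{diag}(1,1,-1,-1),\qquad\hat\zeta=\operatorname{diag}(\zeta,\bar\zeta,\zeta,\bar\zeta).$$

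Let $\omega=\begin{pmatrix}0&-1\\1&0\end{pmatrix}$ in $2k\times2k$ blocks. Call $Y$ self-dual if $\omega Y$ is antisymmetric, and put $\operatorname{qdet}Y=\operatorname{Pf}(\omega Y)/\operatorname{Pf}\omega$. On tensor products, $\omega$ acts on the factor $\mathbb C^{4k}$.

For self-dual $Z$, set

$$\Sigma_j(Z)=\mathbb E\big[\operatorname{diag}(\beta_j,\bar\beta_j,\gamma_j,\bar\gamma_j)\,Z\,\operatorname{diag}(\gamma_j,\bar\gamma_j,\beta_j,\bar\beta_j)\big],$$

$$\mathcal P(Z)=\operatorname{qdet}\Big(\mathbf T'-\hat\zeta\otimes1+\sum_{j=1}^k\Sigma_j(Z)\otimes E_{jj}\Big).\tag{17}$$

The matrix in (17) acts on $\mathbb C^{4k}\otimes\mathbb C^k$, and $E_{jj}$ is a matrix unit. On the four blocks of the first factor, $\mathbf T'$ acts on the second factor as $T'$, $\bar T'$, $T'^T$ and $T'^*$ respectively. Finally, let

$$\mathcal G(Z)=\exp\Big[\tfrac A4\operatorname{Tr}(Z\sigma)^2-\tfrac B4\operatorname{Tr}(Z\sigma\tau)^2+\tfrac C4\operatorname{Tr}(Z\tau)^2+\tfrac12\operatorname{Tr}Z\hat\zeta\Big]\,\mathcal P(Z).\tag{18}$$

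We write $\mathcal G_N$ when the finite-$N$ covariances are used in $\Sigma_j$.

The product of determinants in (12) equals $\operatorname{qdet}(\mathbf M'-\hat\zeta\otimes1)$, where $\mathbf M'$ is built from $M'$ as $\mathbf T'$ is from $T'$. Write it as a Gaussian Grassmann integral. Use a $4k$-component vector $\chi_l$ for each of the last $n$ indices, and $\vartheta_j$ for each of the first $k$. Put $Z=\sum_l\chi_l\chi_l^T\omega$.

In the lower corner, the $(l,l')$ entry of $\mathbf M'$ is

$$h_{ll'}+i\sqrt A\,S_{ll'}\,\sigma+i\sqrt B\,K_{ll'}\,\sigma\tau+\sqrt C\,K'_{ll'}\,\tau .$$

For $\Gamma=1,\sigma$, the form $\chi_l^T\omega\Gamma\chi_{l'}$ is symmetric in $l,l'$. Averaging over a unit-variance symmetric Gaussian matrix then gives $\exp[-\frac14\operatorname{Tr}(Z\Gamma)^2]$. For $\Gamma=\tau,\sigma\tau$ the form is antisymmetric, and the average is $\exp[+\frac14\operatorname{Tr}(Z\Gamma)^2]$.

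The terms coupling $\vartheta_j$ to the $\chi_l$ average to $\exp[\frac12\vartheta_j^T\omega\Sigma_j(Z)\vartheta_j]$. Integrating over $\vartheta$ produces (17). Hence

$$\mathcal D_N=\frac{\int d\chi\;e^{-N\operatorname{Tr}Z^2/4}\,\mathcal G_N(Z)}{\int d\chi\;e^{-N\operatorname{Tr}Z^2/4}} .\tag{19}$$

We now use the purely fermionic case of the superbosonization theorem [19]. For every entire function $F$,

$$\int d\chi\,F(Z)=\text{const}\int F(Z)\,(\operatorname{qdet}Z)^{-n}\,dZ .$$

On the right, $Z$ runs over self-dual unitary matrices with the measure of the circular symplectic ensemble. The constant does not depend on $F$, so it cancels in (19).

Such a $Z$ has $2k$ doubly degenerate eigenvalues $z_a$, with density proportional to $\prod_{a<b}|z_a-z_b|^4$. It is diagonalized by an independent Haar matrix from $USp(4k)$. The weight in (19) becomes $\prod_ae^{-Nz_a^2/2}z_a^{-n}$.

The modulus of this weight is maximal at $z_a=\pm i$. For $z=\pm i\,e^{is/\sqrt N}$, each factor divided by its value at $\pm i$ tends to $e^{-s^2}$, with a Gaussian bound.

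Consider a sector with $q$ eigenvalues near $i$ and $q'=2k-q$ near $-i$. Its absolute contribution is of order

$$e^{kN}N^{-k-q(q-1)-q'(q'-1)}.$$

The sectors with $q=k$ dominate. They all have phase one and contribute equal positive amounts to leading order. Consequently $|\mathcal D_N|\le c\sup_Z|\mathcal G_N(Z)|$, and

$$\mathcal D_N\to\int dQ\;\mathcal G(iQ).\tag{20}$$

Here $dQ$ is the invariant probability measure on the Hermitian self-dual $4k\times4k$ matrices with $Q^2=1$ and $\operatorname{Tr}Q=0$.

### C. The correlation functions

It remains to dominate the integrand of (15). On the support of $f$, the eigenvalues of $T$ are bounded. The anti-Hermitian part of $T$ has norm at most $\|W_0\|$, so its Schur form gives $\|T\|\le c(1+\|W_0\|)$.

Since $h_0$ is real, the real and imaginary parts of $h_0U=UT-W_0U$ yield

$$\|h_0\|\le c\,(1+\|W_0\|)/\min_jm_j .$$

Therefore the range of $x$, the matrix $T'$ and $\mathcal D_N$ are all bounded by polynomials in $\|W_0\|$ and $1/\min_jm_j$. Because $A+B>0$, Eq. (14) gives $\Omega_N(m)\le c_qm^q$ for every fixed $q$ and all large $N$.

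These bounds are locally uniform on $\{A,B,C\ge0,\ A+B>0\}$. By continuity of both sides, (15) extends to this whole set for large $N$. Dominated convergence then gives $I_N(f)\to\int fR_k$, where

$$\boxed{\;\int fR_k=\frac{g_k}{\pi^k}\int_{\mathbb R^k}dx\int_{(0,1)^k}\prod_{j=1}^k\frac{dm_j}{m_j}\,e^{A+B-C-2(A+B)/m_j^2}\;\mathbb E_{W_0}\Big[f(\zeta)\int dQ\;\mathcal G(iQ)\Big].\;}\tag{21}$$

The expectation is over the $2k\times2k$ Gaussian matrix $W_0$ of the form (2). The matrices $T,T'$ are those of Section III.A, and $\zeta$ is the spectrum of $T$.

Factorial moments of every order converge, so each of them is uniformly integrable. Hence (21) gives the correlation functions of $\Xi$, which proves (b).

### D. The mean density

Take $k=1$, so that $g_1=1/3$, and put $\epsilon=\cos2\theta=\sqrt{1-m^2}$. Write

$$W_0=i\sqrt A\,(\xi_0+\xi_1\sigma_z+\xi_2\sigma_x)+(i\sqrt B\,\xi_3+\sqrt C\,\xi_4)\,i\sigma_y,$$

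with independent standard normals $\xi_q$. The corner equation gives $mh'=\sqrt A\,\xi_2-\epsilon\sqrt B\,\xi_3$. It follows that

$$y=\operatorname{Im}T=\sqrt A\,(\xi_0+\epsilon\xi_1)+m\sqrt C\,\xi_4,$$

$$T'-T=-\frac2m\big(\epsilon\sqrt A\,\xi_2-\sqrt B\,\xi_3\big)-2i\big(y-\sqrt A\,\xi_0\big).$$

Thus $y$ has variance $V$. Given $y$, the real part of $T'-T$ is centred with variance $4\Lambda$. Its imaginary part has mean $-2y(1-A/V)$ and variance $4A(1-A/V)$. Integration over $x$ gives Lebesgue measure for $\operatorname{Re}T$.

From (13),

$$\mathbb E\beta\gamma=4\Lambda,\qquad\mathbb E\beta\bar\gamma=4\epsilon(\Lambda+A),\qquad\mathbb E|\gamma|^2=4(\Lambda+A),\qquad\mathbb E|\beta|^2=4(\Lambda+C).$$

The manifold of matrices $Q$ is the four-sphere $Q_{11}^2+|Q_{12}|^2+|Q_{14}|^2=1$. Put $\lambda=-Q_{11}=Q_{22}$ and $r=|Q_{12}|^2$. Then $dQ$ projects to $\frac34\,d\lambda\,dr$ on $0\le r\le1-\lambda^2$, and

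$$\operatorname{Tr}(Q\sigma)^2=4(2\lambda^2-1),\qquad\operatorname{Tr}(Q\sigma\tau)^2=4(1-2r),$$

$$\operatorname{Tr}(Q\tau)^2=4(2\lambda^2+2r-1),\qquad\operatorname{Tr}Q\hat\zeta=-4iy\lambda .$$

The total exponent in (21) is therefore

$$-2(A+B)(m^{-2}-1)+2y\lambda-2(A+C)\lambda^2-2(B+C)r .$$

For $4\times4$ matrices, $\operatorname{qdet}Y=Y_{11}Y_{22}-Y_{12}Y_{21}-Y_{14}Y_{41}$. This gives

$$\mathcal P(iQ)=|T'-T-4i\Lambda\lambda|^2+16\,\epsilon^2(\Lambda+A)^2r+16(\Lambda+A)(\Lambda+C)(1-\lambda^2-r).$$

Its conditional mean given $y$ is $4\Pi$. Since $\frac1{3\pi}\cdot\frac34\cdot4=\frac1\pi$, the density is $\rho(y)/\pi$, with $\rho$ given by (4).

To compute the total mass, put $\ell=m^{-2}$, $\Gamma=A+B$, $\delta=A-C$ and $H=\Gamma\ell-\delta/\ell$. The Gaussian integration over $y$ gives $\int\rho=\int e^{\mathcal E}P\,d\ell\,d\lambda\,dr$ over $\ell\ge1$, where

$$\mathcal E=-2\Gamma(\ell-1)+2\delta\lambda^2(1-\ell^{-1})-2(\Gamma-\delta)r,$$

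$$P=\frac{4\lambda^2H^2+H}{2\ell}+2\Gamma\big[(\Gamma\ell-\delta)(1-\lambda^2-r)+\Gamma(\ell-1)r\big].$$

Direct differentiation in $(\ell,\lambda,r)$ shows that $e^{\mathcal E}P$ is the divergence of the vector field

$$e^{\mathcal E}\Big(-\Gamma(\ell-1),\ \ \frac\lambda2\Big(\Gamma-\frac\delta{\ell^2}\Big),\ \ \frac{\delta\lambda^2}{\ell^2}-\Gamma(1-r)\Big).$$

This field is tangent to the boundaries $\ell=1$ and $\lambda^2+r=1$, and it decays as $\ell\to\infty$. Its outward flux density on $r=0$ is $-\frac12\partial_\ell e^{\mathcal E}$. Hence $\int\rho=\frac12\int_{-1}^1d\lambda=1$.

For the last assertion of (c), take nonnegative $\varphi\in C_c((-2,2)\times\mathbb R)$ and $\varphi_0\in C_c(\mathbb R)$ with $\int\varphi_0=1$. By uniform continuity,

$$\frac1N\sum_j\varphi(\operatorname{Re}Z_j,N\operatorname{Im}Z_j)=\int dX\sum_j\varphi_0\big(N(\operatorname{Re}Z_j-X)\big)\,\varphi(X,N\operatorname{Im}Z_j)+o(1).$$

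Part (a) and Fatou's lemma bound the lower limit of the expectation from below by $\int\varphi\,\pi\nu^2\rho(\pi\nu\eta)\,dX\,d\eta$. All the measures involved have mass one, so weak convergence follows. This completes the proof of the Theorem.

### E. The three pure classes

*Almost-Hermitian matrices.* As $B\to\infty$, both $m^{-2}-1$ and $r$ are of order $1/B$. Then $\Pi\sim4B^2$ and $V\to A+C$. With $\tilde a^2=4(A+C)$,

$$\rho(y)\to\sqrt{\frac2\pi}\,\frac{e^{-2y^2/\tilde a^2}}{\tilde a}\int_0^1\cosh(2y\lambda)\,e^{-\tilde a^2\lambda^2/2}\,d\lambda .$$

This is the FKS density [1,2].

*Complex symmetric matrices.* For $B=C=0$ we have $(\Lambda+A)(1-m^2)=\Lambda$, so $\Pi$ does not depend on $r$. The $r$-integral just gives a factor $1-\lambda^2$. We obtain a rigorous double integral for the class studied in [4].

*Almost-symmetric matrices.* Let $A,B\to0$ at fixed $y\ne0$. Then $\Pi\to y^2$ and $V\to Cm^2$. Integrating over $r$, and then by parts in $\lambda$, gives

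$$\rho(y)\to\frac{2|y|}{\sqrt{2\pi C}}\int_1^\infty e^{-y^2s^2/2C}\,ds\int_0^1\lambda\sinh(2\lambda|y|)\,e^{-2C\lambda^2}\,d\lambda .$$

This is the regular part of Efetov's density [3].

The remaining mass comes from $m^2=(A+B)/s$ with $s$ of order one. To leading order it is a mixture of centred Gaussians in $y$, with variance $2A+C(A+B)/s$ and weight

$$e^{-2s}\,ds\int_0^1\sqrt r\,e^{-2Cr}\big[1+4s+4C(1-r)\big]\,dr .$$

The total weight is $\int_0^1e^{-2C\lambda^2}d\lambda$, which is Efetov's fraction of real eigenvalues. The real eigenvalues thus spread into a peak of width $\sqrt{A+B}$, whose rescaled profile has $|y|^{-3}$ tails.

## IV. Conclusion

The bulk statistics of the family (1) form a universal three-parameter family of point processes. For every complex member, all correlation functions are given by (21). In the non-Hermitian case the density is given by (4). The unit mass of (4) and its agreement with the FKS and Efetov formulas are independent checks of the calculation.

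Some questions remain. For non-Gaussian entries we proved convergence in law, and convergence of the mean density after averaging over energy. We did not prove convergence of the finite-$N$ correlation functions themselves. The fourth-moment assumption excludes sparse $\hat S_2,\hat A_1,\hat A_2$. For bounded $p$, the remark in Section II shows that a different limit is needed.

## Appendix: Properties of the real symmetric part

Property (P1) is classical for the GOE. At a fixed bulk energy, all rescaled correlation functions converge vaguely to their GOE limits for Wigner matrices [21] and for sparse matrices [22, Sec. 2.2.1]. The GOE bulk process is determined by its correlation functions, so (P1) follows.

Let $G=(\hat S_1-z)^{-1}$. The local semicircle law [23] bounds all entries of $G$ by a constant in the bulk for $\operatorname{Im}z\ge N^{\varepsilon-1}$, outside an event of probability smaller than any power of $N$. This gives (P3). By the standard monotonicity in $\operatorname{Im}z$, it also gives $\max|G_{xy}|\le N^{2\varepsilon}$ at $z=X+iL/N$.

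For (P2), put $m=N^{-1}\operatorname{Tr}G$ and $P=1+zm+m^2$ at this $z$. Apply the cumulant expansion [24] to $1+zm=N^{-1}\sum_{x,y}(\hat S_1)_{xy}G_{yx}$:

$$\mathbb E|P|^2=-\frac1{N^2}\mathbb E\big[\bar P\operatorname{Tr}G^2\big]-\frac2{N^3}\mathbb E\big[(\bar z+2\bar m)\operatorname{Tr}G\bar G^2\big]+O\big(N^{c\varepsilon}p^{-1/2}\big).$$

Here $p=N$ for dense matrices. The error collects the diagonal terms and the higher cumulants. The $j$th cumulant is $O(N^{-1}p^{1-j/2})$, and each derivative costs $N^{O(\varepsilon)}$.

The spectral decomposition gives $N^{-2}|\operatorname{Tr}G^2|\le|m|/L$ and $N^{-3}|\operatorname{Tr}G\bar G^2|\le|m|/L^2$. Also $|m|^2\le c(1+|P|)$. For small $\varepsilon$ and large $L$, it follows that $\limsup_N\mathbb E|P|^2\le c/L^2$.

One root of $P$, as a polynomial in $m$, tends to $-X/2+i\pi\nu$. The other stays in the lower half-plane, away from the real axis. Since $\operatorname{Im}m>0$ and $s_N(iL)=m/\pi\nu$, this proves (P2).

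The second limit in (6) follows from $\sum_{|d_j|>L}d_j^{-2}\le2\operatorname{Im}s_N(iL)/L$. For the first, write

$$\sum_{|d_j|>L}d_j^{-1}-\operatorname{Re}s_N(iL)=\frac1L\sum_j\varphi(d_j/L),\qquad\varphi(t)=\frac{\mathbf 1_{|t|>1}}t-\frac t{1+t^2}.$$

The function $\varphi$ is odd. For fixed $R>1$, the terms with $|d_j|\le RL$ therefore sum to $o(1)$, by (P1) and the law of large numbers for the GOE bulk process. Since $|\varphi(t)|\le|t|^{-3}$ for $|t|>1$, the other terms contribute at most $2\operatorname{Im}s_N(iRL)/R^2$. Letting $R\to\infty$ proves (6).
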